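# A short proof of Sun's theorem on mixed sums of squares and triangular numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun proved that every natural number has the form $(2x)^2+t_y+t_z$, where $t_y=y(y+1)/2$, and he described the parities that occur in representations by $x^2+t_y+t_z$ and $x^2+y^2+t_z$. We deduce his theorem in full from the two-square and three-square theorems, using the substitution $(y,z)=(v+u,v-u)$ and a comparison of lowest terms in two power series. The argument needs no infinite products, no class number formula, and no formula for the number of representations by two or three squares.

## 1. Introduction

Put $\mathbb N=\{0,1,2,\ldots\}$. The triangular numbers $t_x=x(x+1)/2$ $(x\in\mathbb Z)$ satisfy $t_{-1-x}=t_x$ and $8t_x+1=(2x+1)^2$, so questions about them lead to questions about squares. We take two classical results for granted (see [G]).

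**Fermat–Euler Theorem.** *Each prime $p\equiv1\pmod 4$ equals $a^2+b^2$ for suitable $a,b\in\mathbb Z$.*

**Gauss–Legendre Theorem.** *The natural numbers that are not sums of three integer squares are exactly the numbers $4^k(8l+7)$ with $k,l\in\mathbb N$.*

That $x^2+y^2+t_z$ and $x^2+t_y+t_z$ represent all of $\mathbb N$ is an old consequence of the second theorem (cf. [D, pp. 11, 24]). Prescribing the parities of the squares takes a further idea. In 2007 Sun [S, Theorem 1] published the following result.

**Theorem 1** (Sun). *Let $n\in\mathbb N$.*

(i) *The equation $n=x^2+t_y+t_z$ has a solution $(x,y,z)\in\mathbb Z\times\mathbb N\times\mathbb N$ with $x$ even. If $n$ is not twice a triangular number, it has as many such solutions with $x$ odd as with $x$ even.*

(ii) *If $n$ is not triangular, then $n=x^2+y^2+t_z$ has as many solutions $(x,y,z)\in\mathbb Z\times\mathbb Z\times\mathbb N$ with $x+y$ odd as with $x+y$ even, and this common number is positive.*

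(iii) *Suppose that $n>0$ and that $n=x^2+y^2+t_z$ has no integer solution with $x+y$ odd. Then $n=t_m$ for some $m>0$, every prime divisor of $2m+1$ is congruent to $1$ modulo $4$, and $n=x^2+x^2+t_z$ for some integers $x>0$ and $z$ with $x\equiv m/2\pmod 2$.*

An equivalent form of (ii) goes back to the work of Jones and Pall [JP] on ternary quadratic forms (cf. [WS, Lemma 5.1]).

Sun's proof uses three product expansions, due to Gauss and Jacobi, that come from the triple product identity. For (iii) it also uses Hurwitz's formula for the number of representations of a square by three squares, which Sun derives from the analytic formula for the number of representations by three squares. A later construction of Oh and Sun [OS, proof of Theorem 1.1(ii)] can replace Hurwitz's formula at this point. It requires another application of the Gauss–Legendre theorem and an identity for the square of a sum of four squares.

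Our proof avoids all of these steps by means of two observations.

- The elementary relation between the counting problems in (i) and (ii) is itself a functional equation, and this equation determines both signed counts.
- For (iii) only the sign of the signed count matters. It is negative at $t_k$ whenever $2k+1\equiv3\pmod4$, which forces a solution with $x+y$ odd.

The series identities that we prove are classical, and so is the device of comparing a theta identity at $q$ and at $q^2$. Our contribution is the short route through them to the whole of Theorem 1.

The exceptions allowed in (iii) do occur, as Oh and Sun [OS, Theorem 2.1(ii)] showed using Hurwitz's formula. This is not needed for Theorem 1, but we include a direct proof.

**Theorem 2** (Oh and Sun). *Let $m>0$, and suppose that every prime divisor of $2m+1$ is congruent to $1$ modulo $4$. Then $t_m=x^2+y^2+t_z$ has no integer solution with $x+y$ odd.*

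Sections 2 and 3 contain the two proofs. In Section 4 we discuss the origin and role of the ingredients.

## 2. Proof of Theorem 1

The map $(u,v)\mapsto(y,z)=(v+u,v-u)$ is a bijection from $\mathbb Z^2$ onto the set of pairs of integers of equal parity. Under it,

$$y^2+z^2=2u^2+2v^2\qquad\text{and}\qquad t_y+t_z=u^2+2t_v.\tag{1}$$

We apply it to the formal power series

$$\varphi(q)=\sum_{x\in\mathbb Z}q^{x^2},\qquad \psi(q)=\sum_{m\in\mathbb N}q^{t_m},\qquad J(q)=\sum_{m\in\mathbb N}(-1)^m(2m+1)q^{t_m}.$$

**Lemma 1.** *We have*

$$\varphi(-q)\varphi(q)=\varphi(-q^2)^2,\tag{2}$$

$$\psi(q)^2=\varphi(q)\psi(q^2),\tag{3}$$

$$\psi(q)J(q)=\varphi(-q)J(q^2).\tag{4}$$

*Proof.* In $\varphi(-q)\varphi(q)=\sum_{y,z\in\mathbb Z}(-1)^yq^{y^2+z^2}$, the terms with $y+z$ odd cancel on interchanging $y$ and $z$. By (1), the others add up to $\sum_{u,v\in\mathbb Z}(-1)^{u+v}q^{2u^2+2v^2}$. This proves (2).

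Each triangular number has exactly two indices, $z$ and $-1-z$, one of each parity. So the sum of $q^{t_z}$ over either parity class of $\mathbb Z$ is $\psi(q)$. For any function $w:\mathbb Z\to\mathbb Z$, (1) therefore gives

$$\psi(q)\sum_{y\in\mathbb Z}w(y)q^{t_y}=\sum_{y\equiv z\ (\mathrm{mod}\ 2)}w(y)q^{t_y+t_z}=\sum_{u,v\in\mathbb Z}w(v+u)q^{u^2+2t_v}.$$

Taking $w=1$ and dividing by $2$, we get (3).

Now take $w(y)=(-1)^y(2y+1)$. Since $w(-1-y)=w(y)$, the left side is $2\psi(q)J(q)$. On the right,

$$w(v+u)=(-1)^uw(v)+2u(-1)^{u+v}.$$

The first term contributes $2\varphi(-q)J(q^2)$. The second is odd in $u$ and contributes nothing. This proves (4). $\square$

The signed counts belonging to (ii) and (i), respectively, have the generating functions

$$A(q)=\sum_{x,y\in\mathbb Z,\ z\in\mathbb N}(-1)^{x+y}q^{x^2+y^2+t_z}=\varphi(-q)^2\psi(q),$$

$$B(q)=\sum_{x\in\mathbb Z,\ y,z\in\mathbb N}(-1)^xq^{x^2+t_y+t_z}=\varphi(-q)\psi(q)^2.$$

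The next lemma, a form of Jacobi's derivative formula, evaluates both.

**Lemma 2.** *We have $A(q)=J(q)$ and $B(q)=J(q^2)$.*

*Proof.* By (3) and (2),

$$B(q)=\varphi(-q)\varphi(q)\psi(q^2)=A(q^2).$$

Hence $\psi(q)A(q)=\varphi(-q)B(q)=\varphi(-q)A(q^2)$. Subtracting (4), we find that $D=A-J$ satisfies

$$\psi(q)D(q)=\varphi(-q)D(q^2),\qquad D(0)=0.$$

If $D$ were nonzero, its lowest term would have some degree $k>0$. The two sides would then begin in degrees $k$ and $2k$, which is impossible. Thus $A=J$, and $B(q)=A(q^2)=J(q^2)$. $\square$

**Proof of Theorem 1.** By the Gauss–Legendre theorem, $4n+1$ is a sum of three squares, exactly one of which must be odd. Writing them as $(2x)^2$, $(2u)^2$ and $(2v+1)^2$, we obtain

$$n=x^2+u^2+2t_v\quad\text{for some }x,u,v\in\mathbb Z.\tag{5}$$

Throughout, a negative index $z$ of a triangular number may be replaced by $-1-z\in\mathbb N$.

(i) By (5) and (1), $n=x^2+t_{v+u}+t_{v-u}$, so the equation has a solution. If $n$ is not twice a triangular number, the coefficient of $q^n$ in $B(q)=J(q^2)$ is zero. Hence exactly half of the solutions have $x$ even. If $n=2t_m$, use $n=0^2+t_m+t_m$.

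(ii) Applying (5) to $2n$ gives $2n=x^2+u^2+2t_v$. Here $x\equiv u\pmod2$, and

$$n=\Big(\frac{x+u}2\Big)^2+\Big(\frac{x-u}2\Big)^2+t_v,$$

so again the equation has a solution. If $n$ is not triangular, the coefficient of $q^n$ in $A(q)=J(q)$ is zero. Hence each parity accounts for exactly half of the solutions.

(iii) By (ii), $n=t_m$ for some $m>0$. Suppose that $2m+1$ has a positive divisor congruent to $3$ modulo $4$, say $2m+1=c(2k+1)$ with $k>0$ odd. The coefficient of $q^{t_k}$ in $A(q)=J(q)$ is $-(2k+1)<0$. Therefore $t_k=x^2+y^2+t_z$ for some integers $x,y,z$ with $x+y$ odd, and

$$8t_m+1=c^2(8t_k+1)=8(cx)^2+8(cy)^2+\big(c(2z+1)\big)^2.$$

As $c$ is odd, the last square equals $8t_s+1$ for some integer $s$. Thus $n=(cx)^2+(cy)^2+t_s$ with $cx+cy$ odd, contrary to the hypothesis. So all prime divisors of $2m+1$ are congruent to $1$ modulo $4$.

By the Fermat–Euler theorem, each of these primes has the form $a^2+4b^2$ with $a,b>0$ and $a$ odd. Numbers of this form are closed under multiplication, because

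$$(a^2+4b^2)(e^2+4f^2)=|ae-4bf|^2+4(af+be)^2.$$

Since $2m+1>1$, we may therefore write $2m+1=a^2+4b^2$ with $a,b>0$ and $a$ odd. Put $x=ab>0$ and $2z+1=|a^2-4b^2|$. Then $(2m+1)^2=16x^2+(2z+1)^2$, that is, $t_m=x^2+x^2+t_z$. Finally, $a^2\equiv1\pmod 8$ gives

$$\frac m2=\frac{a^2-1}4+b^2\equiv b\equiv x\pmod 2.\qquad\square$$

## 3. Proof of Theorem 2

Suppose that $t_m=x^2+y^2+t_z$ with $x+y$ odd and $z\in\mathbb N$. Then $z<m$, and the positive integers $P=m-z$ and $Q=m+z+1$ satisfy

$$PQ=2(x^2+y^2)\equiv2\pmod4,\qquad P+Q=2m+1\equiv1\pmod4.$$

So one of $P,Q$ is congruent to $2$ and the other to $3$ modulo $4$. Some prime $p\equiv3\pmod4$ occurs in the latter with odd exponent. It does not divide the former, since $p\nmid P+Q$. Hence $p$ occurs in $x^2+y^2$ with odd exponent. This is impossible, because $-1$ is not a square modulo $p$. $\square$

## 4. Related discussion

Identities (2) and (3) appear in Ramanujan's Entry 25 [B, p. 40]. In theta function notation, (4) is the known relation

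$$\theta_1'(0,q)\,\theta_2(0,q)=2\,\theta_1'(0,q^2)\,\theta_4(0,q^2),$$

and $A=J$ is Jacobi's formula $\theta_1'=\theta_2\theta_3\theta_4$. The idea of proving this formula by showing that the quotient of its two sides is unchanged when $q$ is replaced by a power of $q$ goes back to Jacobi. For the version with $q^2$, see [L, Chapter 1]. Lemmas 1 and 2 are a one-variable formal version of that argument. It is especially economical here because its intermediate series $B$ is exactly the series needed for (i).

The derivation of (5) and the Pythagorean triple at the end of (iii) follow [S]. Passing from a divisor of $2m+1$ to $2m+1$ by scaling is also used in [OS, Lemma 3.1]. There the representation to be scaled is constructed explicitly, whereas here the sign in Lemma 2 supplies it.

The Gauss–Legendre theorem enters only through (5), and we draw no information about the parities in Theorem 1 from it. The case that we use is in turn a consequence of Theorem 1(i), since $n=x^2+t_y+t_z$ gives

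$$4n+1=(2x)^2+(y-z)^2+(y+z+1)^2.$$

Every proof of Theorem 1 must therefore either quote this case or establish it anew.
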